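\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\renewcommand{\O}{\Omega}\renewcommand{\L}{\Lambda}
\newcommand{\e}{\epsilon}\newcommand{\w}{\omega}\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}{Remark}

\begin{document}
\title{Fixed point ratios for finite primitive groups:\\ a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Guralnick determined the finite primitive groups in which an element of prime order $r$ fixes more than $1/(r+1)$ of the points. We give a shorter proof, by induction over subgroups containing the element. It treats the subspace and non-subspace actions of classical groups together, and it needs neither Aschbacher's theorem nor the known estimates for these two kinds of action.
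\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a transitive group on a finite set $\O$, with point stabilizer $H$. The \emph{fixed point ratio} of $x\in G$ is the proportion of points that it fixes, so
\[
\fpr(x)=\fpr(x,\O)=|x^G\cap H|/|x^G|.
\]
Upper bounds for this ratio are a basic tool in the study of base sizes, generation and monodromy groups; see the survey \cite{Sur}.

For almost simple groups of Lie type over $\F_q$, Liebeck and Saxl \cite{LS} proved the bound $4/3q$, with few exceptions. It was sharpened for exceptional groups in \cite{LLS}, for subspace actions of classical groups in \cite{GK}, and for their other actions in the four papers \cite{Bur}. Building on all of these, Burness and Guralnick \cite{BG} obtained a bound that depends only on the order of $x$.

\begin{theorem}[Burness--Guralnick]\label{main}
Let $G$ be a finite primitive group and let $x\in G$ have prime order $r$. If $\fpr(x)>1/(r+1)$, then up to permutation isomorphism one of the following holds.
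\begin{itemize}
\item[(i)] $G$ is almost simple and one of the following holds:
\begin{itemize}
\item[(a)] $G=S_n$ or $A_n$ acts on $\ell$-sets, with $1\le\ell<n/2$;
\item[(b)] $G=S_n$ (or ${\rm Aut}(A_6)$ if $n=6$) acts on the partitions into two sets of size $n/2$, $x$ is a transposition, and $\fpr(x)=(n-2)/(2n-2)$;
\item[(c)] $G={\rm M}_{22}{:}2$ has degree $22$, $x\in{\tt 2B}$, and $\fpr(x)=4/11$;
\item[(d)] $G$ is classical and the action appears in Table \ref{tab}.
\end{itemize}
\item[(ii)] $G$ is affine in characteristic $r$, $x$ is conjugate to a transvection, and $\fpr(x)=1/r$.
\item[(iii)] $G\le L\wr S_k$ has the product action, where $k\ge2$ and $L$ is as in (i).
\end{itemize}
\end{theorem}

\begin{table}[h]\small
\[
\begin{array}{lllcll}\hline
\text{Socle}&\O&x&r&\fpr(x)&\text{Conditions}\\\hline
L_n(q),\,PSp_n(q)&P_1&\text{transvection}&q&(q^{n-1}-1)/(q^n-1)&n\ge3\\
L_n(q)&P_1&\text{reflection}&q-1&(q^{n-1}+q-2)/(q^n-1)&\\
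L_2(8)&P_1&\text{field aut.}&3&1/3&\\
U_n(2),\ n\ge4&P_1&\text{reflection}&3&(2^{n-2}+1)/(2^n+1)&n\text{ odd}\\
&N_1&\text{reflection}&3&\frac14+\frac{3(2^{n-3}+1)}{2^{n-1}(2^n-1)}&n\text{ even}\\
Sp_{2m}(2),\ m\ge3&O^\e&\text{transvection}&2&2^{m-1}/(2^m+\e)&\\
&O^-&(\L,I)&3&(2^{m-1}+1)/(2^{m+1}-2)&\\
\O_{2m+1}(3),\ m\ge2&P_1&\text{reflection}&2&(3^{m-1}+1)/(3^m+1)&\text{axis of type }+\\
&N_1^-&\text{reflection}&2&\frac{3^{m-1}(3^m+1)+2}{3^m(3^m-1)}&\text{axis of type }-\\
P\O^\e_{2m}(3),\ m\ge3&P_1&\text{reflection}&2&(3^{m-1}+1)/(3^m+1)&\e=-\\
&N_1&\text{reflection}&2&\frac{3^{m-1}(3^{m-1}+1)+2}{3^{m-1}(3^m+1)}&\e=-,\ \text{centre}\in\O\\
&N_1&\text{reflection}&2&(3^{m-1}+1)/(3^m-1)&\e=+,\ \text{centre}\notin\O\\
\O^\e_{2m}(2),\ m\ge3&P_1&\text{transvection}&2&(2^{m-1}-\e)/(2^m-\e)&\\
&N_1&\text{transvection}&2&2^{m-1}/(2^m-\e)&\\
&P_1&(\L,I)&3&(2^{m-2}+1)/(2^m+1)&\e=-\\
&N_1&(\L,I)&3&(2^{m-1}+1)/(2^{m+1}-2)&\e=+\\\hline
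\end{array}
\]
\caption{The classical exceptions}\label{tab}
\end{table}

\begin{remk}
In Table \ref{tab}, $P_1$ is the set of singular points of the natural module $V$ and $N_1$ is an orbit of nonsingular points (with perpendicular space of minus type for $N_1^-$). The set $O^\e$ consists of the quadratic forms of type $\e$. A \emph{reflection} is a semisimple element whose fixed space, the \emph{axis}, is a hyperplane; its \emph{centre} is $[V,x]$. We write $\L$ for a nontrivial irreducible block of order $r$.

The statement differs from the arXiv version of \cite{BG} in three small ways. The orthogonal rows start in dimension $5$ or $6$, which absorbs the rows for $U_4(q)$ and includes $U_4(3).2$ on $126$ points, with ratio $23/63$. The group ${\rm Aut}(A_6)$ is named in (i)(b). The row for $P\O_8^+(4)$ on singular lines is dropped, since that ratio is $1/357$.
\end{remk}

The proof in \cite{BG} runs through the possibilities for $H$, and most of its length goes into fixed point counts on subspaces. We work with $x$ instead. If the bound holds for all nontrivial actions of a subgroup $K$ containing $x$, then a counterexample forces $K$ to fix a point. Taking $K$ to contain a unipotent radical identifies $H$, and a congruence modulo $r$ eliminates that last action. The cases $r\le3$ largely follow from $r\ge5$. Counting is then needed mainly for the elements with $|[V,x]|\le r+1$, and it produces Table \ref{tab}.

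Induction over the orbits of a subgroup, and the use of character ratios for sporadic groups, are ideas of Liebeck and Saxl \cite{LS}. Overgroups of unipotent radicals were studied in general by Timmesfeld \cite{Tim}; we prove the case we need. Commutators with short cycles go back to Jordan and Bochert.

We use the classification of finite simple groups and the standard description of their automorphisms, classes and minimal degrees \cite{AS,GLS,GMPS}. We quote two fixed point ratio bounds, from \cite{LS} and \cite{LLS}, both of which are also inputs to \cite{BG}. No result of \cite{BG} is used. The sporadic groups and a few small groups require look-ups in \cite{At,BHR}. We say each time what is being looked up; these look-ups have not been confirmed by machine.

\section{Preliminaries}

Throughout, $x$ has prime order $r$. An action is \emph{bad} if $\fpr(x)>1/(r+1)$.

\begin{defn}
We call $x$ \emph{tame in $K$} if $K=\la x^K\ra$ and no transitive $K$-set with more than one point is bad. An automorphism $x$ of a simple group $S$ is \emph{tame} if it is tame in $\la S,x\ra$.
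\end{defn}

Passing to a block system cannot decrease $\fpr(x)$, so it suffices to test primitive actions. Summing over the orbits of $K$ gives our main tool.

\begin{lem}\label{res}
Let $K=\la x^K\ra\le G$, and suppose that $\fpr(x,\Delta)\le c$ for all transitive $K$-sets with $|\Delta|>1$. Then $\fpr(x)\le c+(1-c)\kappa$, where $\kappa$ is the proportion of points fixed by $K$. In particular, if $x$ is tame in $K$ and $\O$ is bad, then $K$ fixes a point.
\end{lem}

\begin{lem}\label{cop}
Let $E=[E,x]$ be an $s$-group for a prime $s\ne r$, and let $d$ be the order of $s$ modulo $r$. Then we may take $c=s^{-d}$ for $K=E\la x\ra$. In particular, $x$ is tame in $K$.
\end{lem}

\begin{proof}
A primitive quotient of $K$ is either regular of degree $r$, or affine with socle an $s$-group $A$ on which $x$ acts nontrivially. In the second case $|A:C_A(x)|\ge s^d\ge r+1$.
\end{proof}

The four classes of maximal subgroups of $U_3(3)$ contain $2,0,8,0$ of its $56$ transvections, $24,56,0,32$ of its $672$ other elements of order $3$, and $9,21,7,15$ of its $63$ involutions. So all these elements are tame, and $c=1/7$ for transvections.

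\begin{cor}\label{up}
Let $y\in G$ have prime order $s$, with $\fpr(y)\le1/(s+1)$. Then $\O$ is not bad in either of the following cases:
\begin{itemize}
\item[(i)] $s\ge2r+1$, and $x$ normalizes $\la y\ra$ without centralizing it;
\item[(ii)] $r=3$, $s=7$, and $x$ acts as a transvection on a subgroup $U_3(3)$ containing $y$.
\end{itemize}
Nor is $\O$ bad if
\begin{itemize}
\item[(iii)] $r=3$, and $x$ acts nontrivially on a $5$-group whose nonidentity elements have ratio at most $1/5$.
\end{itemize}
\end{cor}

\begin{proof}
In Lemma \ref{res}, $\kappa$ is at most the ratio of any element of $K$. Taking $c=1/s$, $1/7$ and $1/25$ gives the bounds $2/(s+1)$, $1/4$ and $29/125$.
\end{proof}

For an $x$-invariant set $\Delta$, put $\delta(\Delta)=|\Delta|-(r+1)|C_\Delta(x)|$. This is a multiple of $r$, so
\begin{equation}\label{del}
\O\text{ is bad if and only if }\delta(\O)\le-r.
\end{equation}
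For a character $\chi$, let $\bar\chi(x)$ be its mean value on the generators of $\la x\ra$.

\begin{lem}\label{chi}
Let $G$ be transitive. If $\bar\chi(x)\le\chi(1)/(r+1)$ for every nontrivial constituent $\chi$ of the permutation character, and one of these inequalities is strict, then $\O$ is not bad.
\end{lem}

\begin{proof}
The trivial character contributes $-r$ to $\delta(\O)$, and the others contribute a positive amount.
\end{proof}

\begin{lem}\label{norm}
Let $G$ be transitive and put $t=|N_G(\la x\ra):C_G(x)|$. If $\O$ is bad, then
\[
|\O|<\tfrac{r+1}{r-1}\,t\,|C_G(x)|\le(t+2)|C_G(x)|.
\]
\end{lem}

\begin{proof}
The group $H$ has fewer than $|H|/(r-1)$ subgroups of order $r$, and $t\le r-1$.
\end{proof}

\section{Affine, diagonal, twisted wreath and product type groups}

\begin{prop}\label{red}
Let $G$ be primitive and bad. Then either Theorem \ref{main}(ii) holds, or $G\le L\wr S_k$ has the product action with $L$ almost simple and $k\ge1$. In the second case $x=(x_1,\dots,x_k)\in L^k$, and the action of $L$ is bad for each $x_i\ne1$.
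\end{prop}

\begin{proof}
If $G$ is affine with socle $A$, then $\fpr(x)=1/|A:C_A(x)|$. This index is either a power of $r$ or is congruent to $1$ modulo $r$, which gives (ii). So let the socle be $T_1\times\dots\times T_k$, with each $T_i\cong T$ nonabelian simple. No $T_i$ fixes a point.

Suppose $x$ permutes $T_1,\dots,T_r$ cyclically, and let $M$ be their product. Let $\alpha$ be fixed by $x$, so $J=M_\alpha<M$ is $x$-invariant. The ratio of $x$ on $\alpha^M$ is the probability that $u=mxm^{-1}x^{-1}$ lies in $J$, for random $m\in M$. Any $r-1$ coordinates of $u$ are independent and uniform. If the projections of $J$ are proper, the probability is therefore at most $5^{1-r}$. Otherwise $J$ is a diagonal subgroup, because $r$ is prime. The probability is then at most $|T|^{2-r}$ if $r\ge3$. If $r=2$, it is the proportion of $T$ inverted by some automorphism, which is at most $4/15$ by \cite{Pot}. In no case is $\O$ bad.

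So $x$ normalizes every $T_i$, and it acts nontrivially on $T_1$, say. If $T_1$ is semiregular, then $\fpr(x)\le1/|T_1:C_{T_1}(x)|$. This is at most $1/(r+1)$, since $x$ has both a fixed point and an $r$-cycle on $x^{T_1}$. By the O'Nan--Scott theorem, only the stated product actions remain, and there $\fpr(x)=\prod_i\fpr(x_i)$.
\end{proof}

It remains to treat almost simple groups. Applying Proposition \ref{red} to primitive quotients also gives a test for tameness.

\begin{cor}\label{test}
Let $K=\la x^K\ra$. Then $x$ is tame in $K$, unless it acts as a transvection on a chief factor of $r$-power order, or it induces an automorphism that is not tame on a nonabelian composition factor.
\end{cor}

\section{Almost simple groups with non-classical socle}

From now on $G$ is almost simple and primitive, with socle $S$.

\begin{prop}\label{alt}
Theorem \ref{main} holds if $S=A_n$.
\end{prop}

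\begin{proof}
We may assume that $H$ is transitive on $\{1,\dots,n\}$. We compare class sizes directly in three small situations: $n\le6$; $n=8$ with $x$ of shape $(2^4)$; and $H$ primitive with $7\le n\le10$. In the last, $H$ lies in one of $AGL_1(7)$, $L_3(2)$, $PGL_2(7)$, $AGL_3(2)$, $AGL_2(3)$, $P\Gamma L_2(8)$, $P\Gamma L_2(9)$. The bad actions that arise are (i)(b), the images of (i)(a) and (i)(b) under ${\rm Aut}(A_6)$, and $A_8=L_4(2)$ on $15$ points with $x$ a transvection. We now exclude these three situations.

\emph{Case 1. $r$ is odd and $H$ is primitive.}
Here $n\ge11$, and every nonidentity element of $H$ moves at least $7$ points. (The minimal degree is at least $2(\sqrt n-1)$ by \cite{LS}, and it is at least $8$ for the primitive groups of degree $11$ to $16$.) Let $x$ move $\alpha$, and conjugate $x$ by the identity and by the transpositions $(\alpha,\beta)$. This gives $n$ distinct elements if $r\ge5$, and at least $n-2$ if $r=3$, all with the same ratio as $x$. The quotient of two of them moves at most $6$ points, so their fixed sets in $\O$ are disjoint. This suffices unless $n=r$. In that case Lemma \ref{norm}, applied to $S$, gives $|\O|<r(r+1)/2$, against Bochert's bound $|\O|\ge\frac12\lfloor(n+1)/2\rfloor!$.

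\emph{Case 2. $r$ is odd and $\O$ consists of partitions into $b$ parts of size $a$.}
In a partition fixed by $x$, a given $r$-cycle either lies in one part or meets $r$ parts. The first event has probability less than $b^{1-r}$, and it needs $a\ge r$. The second needs $b\ge r$. It has probability at most $1/\binom{n-a-1}{a-1}$, because one part determines the next. For $n\ge7$ the total is at most $1/(r+1)$.

\emph{Case 3. $r=2$.}
If $x\in H$ is a transposition, then $H$ is imprimitive and $\fpr(x)=(a-1)/(n-1)$. This exceeds $1/3$ only if $b=2$. Any other involution inverts an element of order $5$, so Corollary \ref{up}(i) applies.
\end{proof}

It is convenient to treat three families of classical elements along with the sporadic groups.

\begin{prop}\label{spor}
Suppose that $S$ is sporadic; or $S=P\O_8^+(q)$ with $q\le3$ and $x$ is a triality automorphism; or $S=\O_{10}^-(2)$, $r=3$ and $x=(\L^5)$. Then $\O$ is bad only in case (i)(c).
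\end{prop}

\begin{proof}
We may take $G=\la S,x\ra$ and use its character table \cite{At}. Only degrees up to $(r+1)|C_G(x)|^{1/2}$ need to be examined. Every nonlinear irreducible character satisfies $\bar\chi(x)<\chi(1)/(r+1)$, apart from the following cases.

First, equality holds in degree $21$ for $({\rm M}_{22}{:}2,{\tt 2B})$ and $({\rm J}_2,{\tt 5A},{\tt 5B})$, and in degree $28$ for the triality of $\O_8^+(2)$ centralizing $G_2(2)$. By Lemma \ref{chi}, a bad permutation character has no other nontrivial constituents. These characters take the values $-1$, $-3$ and $-4$, respectively, on suitable elements of $S$. A permutation character is nonnegative, so only $1+21$ for ${\rm M}_{22}{:}2$ is possible. This is (i)(c).

Second, the inequality fails for three classes.
\begin{itemize}
\item $({\rm J}_2,{\tt 3A})$. Here $x$ is a transvection in the maximal subgroup $U_3(3)$. Lemma \ref{res} gives $H=U_3(3)$, and then $\fpr(x)=1/10$.
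\item $({\rm HS}{:}2,{\tt 2C})$. One character has $\chi(x)/\chi(1)=8/22$, and the others have ratio below $3/10$. Its multiplicity is at most $22$, so $|C_\O(x)|\le\frac3{10}|\O|+32$. This suffices if $|\O|\ge1100$. The only smaller primitive action has degree $100$ and ratio $3/10$.
\item $({\rm Co}_1,{\tt 3A})$. One character has ratio $78/276$, and the others have ratio below $2/9$. In the same way $|C_\O(x)|\le\frac29|\O|+4601$. This suffices unless $|\O|=98280$, where the character of degree $276$ does not occur.\qedhere
\end{itemize}
\end{proof}

\begin{prop}
Let $S$ be an exceptional group of Lie type over $\F_q$, other than $G_2(2)'\cong U_3(3)$ and ${}^2G_2(3)'\cong L_2(8)$. Then $x$ is tame.
\end{prop}

\begin{proof}
By \cite[Theorem 1]{LLS} we have $\fpr(x)\le1/h$, where we may take
\[
\begin{array}{c|ccccc}
S&E_8(q)&G_2(4)&\text{other }G_2,\ {}^2G_2&{}^2B_2(q)&\text{all others}\\\hline
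h&q^8(q^4-1)&7&q^2-q+1&(q^2+1)/(q^{2/3}+1)&q^4-q^2+1.
\end{array}
\]
So we may assume that $r+1>h$. The order formulas show that $x\in S$ is semisimple and that one of the following holds, in the notation of Lemma \ref{norm} for $S$.
\begin{itemize}
\item $S={}^2B_2(8)$ or ${}^2F_4(2)'$, with $r=|C_S(x)|=13$ and $t=4$ or $6$.
\item $S=G_2(q)$, with $|C_S(x)|=q^2\pm q+1$ and $t=6$.
\item $S={}^3D_4(q)$, $F_4(q)$, $E_6^\pm(q)$ or $E_7(q)$, and $r$ divides a cyclotomic factor of $|S|$ of degree at least $4$. Here $t\le18$, and $|C_S(x)|$ is at most $q^4$, $2q^4$, $2q^8$ or $2q^{13}$, respectively.
\end{itemize}
In each case Lemma \ref{norm} puts $|\O|$ below the minimal degree of $S$ \cite[Table 4]{GMPS}. In the last item, that degree exceeds $q^9$, $q^{15}$, $q^{16}$ or $q^{27}$.
\end{proof}

\section{Almost simple classical groups: Short elements}

Let $S$ be a classical group over $\F_q$, of characteristic $p$, with natural module $V$ of dimension $n$. We have dealt with $A_5$, $A_6$ and $A_8$, and we exclude them. We also exclude $U_4(2)\cong PSp_4(3)$, in view of the following look-up.

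\begin{lem}\label{u42}
Theorem \ref{main} holds if $S=U_4(2)$, and the classes ${\tt 3D}$ and ${\tt 5A}$ are tame.
\end{lem}

\begin{proof}
The primitive permutation characters have degrees $27,36,40,40,45$ \cite{At}. The bad ratios are $15/27$ and $16/36$ for ${\tt 2C}$, $16/40$ for ${\tt 2A}$, $13/40$ for ${\tt 3A}$ and ${\tt 3B}$, and $9/27$ for ${\tt 3C}$. All occur in Table \ref{tab}.
\end{proof}

\subsection{Notation and two overgroup lemmas}

We abbreviate \emph{totally singular} to t.s.; in the linear case every subspace is t.s. For a nonzero proper t.s.\ subspace $W$, let $Q_W$ be the unipotent radical of its stabilizer. Put $V'=W^\perp/W$, or $V'=V/W$ in the linear case. We write $\O(V')$ for the subgroup of the classical group on $V'$ generated by its root subgroups.

When there is a form and $e$ is a singular point, $Q_e$ consists of the Eichler maps $T_{e,w}$ for $w\in V'$, modulo the group $Z_e$ of transvections of $S$ with centre $e$. For even $q$ we sometimes regard $Sp_n(q)$ as $\O_{n+1}(q)$. Quadratic forms then correspond to complements of the radical. A \emph{nondegenerate hyperplane} means such a complement, or the space perpendicular to a nonsingular point.

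\begin{lem}\label{rad}
A group $J$ of semilinear automorphisms that contains some $Q_W$ either contains $S$ or fixes a nonzero proper t.s.\ subspace.
\end{lem}

\begin{proof}
Choose $W$ minimal with $Q_W\le J$, and recall that opposite radicals generate $S$.

Suppose there is a form. Let $W_1$ be a $J$-conjugate of $W$, and put $R=W\cap W_1^\perp$. If $R=0$, then $W$ and $W_1$ are opposite. Otherwise choose a hyperbolic basis adapted to $W$ and $W_1$. A root subgroup of $Q_R$ lies in $Q_W$, unless it is defined by a basis vector of $R$ and the partner of a basis vector of $W\setminus R$. That partner lies in $W_1$, so the root subgroup then lies in $Q_{W_1}$. Hence $Q_R\le J$, and $R=W$ by minimality. So if $S\not\le J$, the conjugates of $W$ span a t.s.\ subspace.

In the linear case, the subspaces $U$ with $Q_U\le J$ are closed under proper sums and nonzero intersections. Suppose $J$ is irreducible. Let $U$ be a maximal proper sum of conjugates of $W$, and take a conjugate $W_1\not\le U$. Then $U+W_1=V$, and $U\cap W_1=0$ by minimality. So $U$ and $W_1$ are opposite.
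\end{proof}

\begin{lem}\label{hyp}
Let $Y$ be a nondegenerate hyperplane. A group $J$ of semilinear automorphisms that contains $\O(Y)$ but not $S$ fixes $Y$.
\end{lem}

We use this for $\O_n(q)$ with $n\ge6$, for unitary groups with $n\ge4$, for $\O_5(p)>\O_4^-(p)$ with $p\ge5$, and for $U_3(q)$ and $Sp_4(q)$ with $q\ge4$ even.

\begin{proof}
For unitary groups of dimension at most $4$ and orthogonal groups of dimension at most $6$, see the lists in \cite[Chapter 8]{BHR}. Otherwise, suppose that $Y_1\ne Y$ is a $J$-conjugate of $Y$. Then $Y\cap Y_1$ has a singular point $e$ outside its radical. The subgroups $Q_e\cap\O(Y)$ and $Q_e\cap\O(Y_1)$ correspond to distinct hyperplanes of $V'$, so they generate $Q_e$. Since $\O(Y)$ fixes no nonzero t.s.\ subspace, this contradicts Lemma \ref{rad}.
\end{proof}

\subsection{The bad actions of short elements}

\begin{defn}
We call $x$ \emph{short} if, up to automorphisms and the low-dimensional isomorphisms, it is one of the following.
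\begin{itemize}
\item[(S1)] A transvection in $L_n(p)$ with $n\ge3$, in $PSp_n(p)$ with $n\ge4$, or in $O_n^\pm(2)$ with $n\ge8$.
\item[(S2)] A reflection of order $q-1$ in $PGL_n(q)$.
\item[(S3)] A reflection in $O_n(3)$ with $n\ge6$, a reflection in $GU_n(2)$ with $n\ge5$, or the element $(\L,I)$ of order $3$ in $\O_n^\pm(2)$ with $n\ge8$ or in $Sp_n(2)$ with $n\ge6$.
\end{itemize}
The \emph{support} of $x$ is $B=[V,x]$. It has order $r$ in (S1), and order $r+1$ otherwise.
\end{defn}

\begin{lem}\label{count}
Let $x$ be short and let $2\le\dim U\le n-2$. Then the proportion of $S$-conjugates of $x$ that fix $U$ is at most $1/(r+1)$. The same holds for elements as in (S3) in $O_5(3)$, $GU_4(2)$, $\O_6^-(2)$ and $Sp_4(2)$.
\end{lem}

\begin{proof}
The element $x$ fixes $U$ if and only if $B\le U$ or $U\le C_V(x)$. When there is a form, we are therefore counting the supports in $U$ and in $U^\perp$. By convexity, each bound below is largest when $\dim U=2$.

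For linear groups and symplectic transvections, the proportion is at most $(q^{n-2}+q^2-2)/(q^n-1)\le1/(q+1)$.

For (S3) we count spanning vectors, or spanning pairs. In any subspace, at most $2/3$ of the vectors have a given nonzero norm over $\F_3$, and at most $3/4$ are nonsingular over $\F_2$ or in a unitary space over $\F_4$. At most $1/2$ of the pairs of vectors over $\F_2$ are non-perpendicular. For $O_n(3)$, $GU_n(2)$, $\O_n^\e(2)$ and $Sp_n(2)$ we obtain the bounds
\[
\frac{2(3+3^{n-3})}{3^{n-1}-3^{(n-1)/2}},\quad
\frac{\frac34(16+4^{n-2})}{2^{n-1}(2^n-1)},\quad
\frac{\frac38(16+4^{n-2})}{(2^{n-1}-\e2^{n/2-1})(2^{n-2}-\e2^{n/2-1})},\quad
\frac{\frac12(16+4^{n-2})}{2^{n-1}(2^n-1)}.
\]
These are at most $1/(r+1)$ in the stated ranges.

Finally, consider orthogonal transvections. A subspace $Z$ has at most $\frac34|Z|$ nonsingular vectors, and also at most $\frac12(|Z|+\sqrt{|Z||Z\cap Z^\perp|})$. Use the second bound if $U$ or $U^\perp$ has dimension $2$, and the first otherwise. Then $U\cup U^\perp$ has at most $2^{n-3}+2^{n/2-1}$ nonsingular vectors. For $n\ge8$ this is at most a third of the total.
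\end{proof}

\begin{prop}\label{short}
If $x$ is short and $\O$ is bad, then the action is in Table \ref{tab}.
\end{prop}

\begin{proof}
Let $X$ be generated by the $S$-conjugates of $\la x\ra$ that lie in $H$. These form more than $1/(r+1)$ of the class. We show that $X$ fixes a unique object $a$, which is a point, a hyperplane (in the linear case) or a quadratic form (for $Sp_n(2)$).

\emph{Step 1. $X$ is reducible.}
By Lemma \ref{count}, $X$ fixes only points and hyperplanes. If there is a form, it follows that $X$ fixes exactly one point.

In the linear case with $n\ge3$, we must rule out a fixed point together with a fixed hyperplane. Put $N=(q^n-1)/(q-1)$, and choose the centre of $x$ first and then its axis. The proportion of conjugates fixing both subspaces is less than $q^{-2}+(1-q^{-1})/N$ in (S1), and less than $q^{-2}+2/N$ in (S2). Both are at most $1/(r+1)$.

\emph{Step 2. $X$ is irreducible, in cases (S1) and (S2).}
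In (S2) we have $[Q_B,x]=Q_B$. By Lemmas \ref{res} and \ref{cop}, $X$ contains a conjugate of $Q_B$. So $X$ is reducible by Lemma \ref{rad}, and it fixes just one point if $n=2$.

In (S1) we use McLaughlin's theorem \cite{McL}. An irreducible subgroup of $SL_n(p)$ generated by transvections is $SL_n(p)$ or $Sp_n(p)$, or else $p=2$ and it is $O_n^\pm(2)$, $S_{n+1}$ or $S_{n+2}$, inside $Sp_n(2)$. The group $Sp_n(p)$ contains only a proportion $(p-1)/(p^{n-1}-1)$ of the transvections of $SL_n(p)$. The symmetric groups contain at most a third of the transvections of any symplectic or orthogonal group in which they lie, apart from $S_8=O_6^+(2)$. (Note that $S_{10}$ fixes no quadratic form in dimension $8$.) So $S=Sp_n(2)$ and $X=O_n^\pm(2)$.

\emph{Step 3. $X$ is irreducible, in case (S3).}
We regard $Sp_n(2)$ as $\O_{n+1}(2)$, so that its supports are anisotropic planes. Let $D$ be the set of supports of the generators of $X$. By averaging, there is a singular point $e$ such that $D$ contains more than $1/(r+1)$ of the supports in $e^\perp$.

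These supports map onto the supports in $V'$. Each fibre is a $Q_e$-orbit of size $r+1$, and any two elements in it generate a group $[Q_e,x]\la x\ra$ containing the whole fibre. So $D$ meets a fibre in at most one member, or contains it. Let $A_e\le V'$ be spanned by the supports whose fibres lie in $D$. Then $A_e\ne0$, and $X$ contains $Z_e$ (in the unitary case) and $T_{e,w}$ for all $w\in A_e$.

Every member of $D$ in $e^\perp$ gives an element that preserves $A_e$, so its image lies in $A_e$ or in $A_e^\perp$. Writing $\rho(U)$ for the proportion of supports of $V'$ that lie in $U$, we get
\begin{equation}\label{rho}
\rho(A_e)+\frac{\rho(A_e^\perp)}{r+1}>\frac1{r+1}.
\end{equation}
We claim that $A_e$ has codimension at most $1$. It is not a point, since at least $r+1$ supports are not perpendicular to a given one. So the claim follows from Lemma \ref{count}, apart from the following cases.
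\begin{itemize}
\item If $V'$ is $O_4^\pm(3)$, a plane contains at most $3$ of the $12$ or $15$ supports, and \eqref{rho} fails.
\item If $V'$ is $O_6^+(2)$, a subspace of dimension at most $4$ contains at most $10$ of the $56$ supports, and \eqref{rho} fails.
\item For $Sp_n(2)$, apply Lemma \ref{count} modulo the radical. A symplectic hyperplane contains less than a quarter of the supports, so $A_e$ maps onto the symplectic quotient.
\end{itemize}

As $X$ is irreducible, some $X$-conjugate $f$ of $e$ is not perpendicular to $e$. Identify $V'$ with $\la e,f\ra^\perp$. We next show that $A_e=A_f$. In the unitary case, $\la Z_e,Z_f\ra$ contains an element that swaps $e$ and $f$ and is trivial on $V'$.

In the orthogonal case, $A_e\cap A_f$ contains a nonsingular vector $w$. This is clear from dimensions, unless $V'$ is $O_4^+(3)$ and $A_e$ is a tangent hyperplane. But then $\rho(A_e)=1/4$ and $\rho(A_e^\perp)=0$, against \eqref{rho}. Now $\la T_{e,w},T_{f,w}\ra\cong\O_3(q)$ contains an element $g$ that swaps $e$ and $f$ and has $[V',g]\le\la w\ra$. So $A_f=A_e^g=A_e$.

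Put $Y=\la e,f\ra\perp A_e$. By Lemma \ref{rad}, $X$ contains no group $Q_W$, so $Y$ is a hyperplane. If $Y=b^\perp$ for a singular point $b$, then the maps $T_{e,w}$ and $T_{f,w}$ generate $Q_b\O(Y/b)$, which is impossible. So $Y$ is nondegenerate and $\O(Y)\le X$. By Lemma \ref{hyp}, $X$ fixes $Y$. Since $X$ is irreducible on $V$, we conclude that $S=Sp_n(2)$ and that $Y$ corresponds to the unique $X$-invariant quadratic form.

\emph{Step 4. Conclusion.}
The ratio of $x$ on $a^S$ is at least $\fpr(x)$. The points fixed by $x$ are those in $B$ or in $C_V(x)$, so the standard counts of points and forms give the values in Table \ref{tab}. They give at most $1/(r+1)$ for all other choices of $x$ and $a$. It remains to prove that $H$ fixes $a$. This is clear if $G$ preserves the $S$-class of $\la x\ra$, since $H$ then normalizes $X$. (In the linear case, Step 1 shows that $G$ contains no duality.)

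Suppose $G$ swaps two classes of reflections but induces no triality. Then $X$ lies in a subgroup of index $2$ in $H$ that fixes $a$. So $X$ fixes every $H$-conjugate of $a$, and $H$ fixes $a$ by uniqueness.

Finally, suppose $G$ induces a triality of $P\O_8^+(q)$. The group $H\cap S$ fixes $a$, and $a$ is nonsingular if $q=3$. This group contains an element $(\L,I_6)$ if $q=2$, or $(J_3,J_1^5)$ if $q=3$: for $r=2$, apply Lemma \ref{res} to a subgroup $S_3$. Hence it also contains a triality image $(\L^4)$ or $(J_2^4)$. That image does not fix $a$, a contradiction.
\end{proof}

\section{Almost simple classical groups: The remaining elements}

The following result completes the proof of Theorem \ref{main}. We keep the exclusions of the previous section.

\begin{thm}\label{rest}
If $x$ is not short, then it is tame, unless $x$ is a field automorphism of $L_2(8)$. In that case the only bad primitive action has degree $9$.
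\end{thm}

We use induction on $|S|$, and for a given $S$ we treat the primes $r\ge5$ first. Assume that $G=\la S,x\ra$ is primitive and bad. By Proposition \ref{alt} and Lemma \ref{u42}, elements of order at least $5$ in the excluded groups are tame, except for those of order $5$ in $A_8$. Tameness in a subgroup is always checked with Corollary \ref{test} and induction.

\begin{lem}\label{par}
Suppose $x$ is tame in a subgroup $K$ that contains $Q_W$ and fixes $W$. Suppose also that $K$ is irreducible on $W$ and fixes no nonzero proper t.s.\ subspace of $V'$. Then $\O=W^S$. If this orbit contains the opposites of $W$, then $|Q_W:C_{Q_W}(x)|\le r+1$.
\end{lem}

\begin{proof}
We have $C_V(Q_W)=W$, so $W$ is the only nonzero proper t.s.\ subspace fixed by $K$. By Lemma \ref{res} we may assume that $K\le H$, and then $H$ fixes $W$ by Lemma \ref{rad}.

Now $\delta(\{W\})=-r$, and $\delta\ge0$ on every other $K$-orbit. So \eqref{del} forces $\delta=0$ on the set of opposites of $W$. This set is a regular $Q_W$-orbit, on which $x$ fixes either $0$ or $|C_{Q_W}(x)|$ points.
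\end{proof}

The orbit $W^S$ fails to contain the opposites only if $S$ is linear and $\dim W\ne n/2$, or $S$ is of plus type and $\dim W=n/2$ is odd. In these cases our hypotheses will hold equally for a subspace of the opposite type, which gives two different identifications of $\O$. So the lemma yields a contradiction whenever $|Q_W:C_{Q_W}(x)|>r+1$.

Lemmas \ref{res} and \ref{hyp} give a second inductive step.

\begin{lem}\label{non}
If $x$ fixes a nondegenerate hyperplane $Y$ and is tame in $\O(Y)\la x\ra$, then $\O=Y^S$.
\end{lem}

\subsection{Two-dimensional groups and a reduction}

\begin{lem}
Theorem \ref{rest} holds for $S=L_2(q)$.
\end{lem}

\begin{proof}
Here $q\ge7$ and $q\ne9$. By Dickson's list, a proper subgroup of $S$ of order divisible by $p$ lies in a Borel subgroup, a subfield subgroup or, if $p=2$, a dihedral group. So unipotent elements have ratio at most $\phi$, where $\phi=1/(p+1)$ if $q=p$, $\phi=1/(q-1)$ if $p=2$, and $\phi=2/(q+1)$ otherwise. Thus they are tame.

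Let $x$ be a field automorphism, with $q=q_0^r$. Put $E=[Q,x]$ for an $x$-invariant Sylow $p$-subgroup $Q$. The coset $xE$ consists of conjugates of $x$, and it meets each point stabilizer in no more elements than $E$ does. Hence $\fpr(x)\le q_0/q+(1-q_0/q)\phi$. This suffices unless $q=8$, where $x$ fixes $3$, $1$ and $3$ points in the actions of degree $9$, $28$ and $36$.

Now let $x$ be semisimple. If $r$ is odd and divides $q-1$, then $r<q-1$, and Lemma \ref{par} applies to $Q\la x\ra$. Otherwise we use Lemma \ref{chi} and the character table. The ratio $\bar\chi(x)/\chi(1)$ is at most $2/((r-1)(q-1))$. This is less than $1/(r+1)$ unless $(q,r)=(7,2)$. In that case the inner involutions are transvections of $L_3(2)$, and the outer ones invert an element of order $7$.
\end{proof}

For all other $S$ under consideration, \cite[Theorem 1]{LS} gives $\fpr(x)\le4/3q$. So $r+1>3q/4$, and we deduce the following.
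\begin{itemize}
\item The element $x$ is not a field or graph-field automorphism.
\item If $r=p$ then $q=p$. If $r=2$ then $q\le3$, and if $r=3$ then $q\le5$.
\item If $r$ is odd and divides $q\pm1$, then $r=q\pm1$ or $(q,r)=(5,3)$.
\end{itemize}

\subsection{Semisimple elements of odd order}

Let $x$ be inner-diagonal, with $r\ne2,p$. We postpone $(q,r)=(2,3)$ and $(5,3)$ to Section \ref{three}.

\emph{Case 1. $x$ fixes no nonzero proper t.s.\ subspace.}
First let $S$ be linear, so that $x$ has an eigenvalue $\xi$ generating $\F_{q^n}$. The $S$-class of $x$ is a class of $PGL_n(q)$, so we may apply Lemma \ref{chi} using characters of the latter group.

We use Green's formulas, as presented in \cite[Section 4]{LRS}. An irreducible character $\chi$ with $\chi(x)\ne0$ is given by a divisor $k$ of $n$, a character $\theta$ of $\F_{q^k}^\times$ with $k$ distinct conjugates, and an integer $0\le a<n/k$. With $N$ the norm from $\F_{q^n}$ to $\F_{q^k}$, we have
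\[
\chi(x)=(-1)^{n-n/k-a}\sum_{j<k}\theta(N\xi)^{q^j},\qquad
\chi(1)=q^{k\binom{a+1}2}{n/k-1\brack a}_{q^k}\prod_{j\le n,\ k\nmid j}(q^j-1).
\]
Since $r$ divides $\Phi_n(q)$, a nonlinear $\chi$ has $\chi(1)>k(r+1)\ge(r+1)|\chi(x)|$, with two exceptions. The first is $k=a=1$ with $r\nmid q-1$, and then $\chi(x)=-1$. The second is $k=n=3$ with $q\in\{3,5\}$ and $r=q^2+q+1$. There $\theta(\xi)\ne1$, so $|\bar\chi(x)|<1$, while $\chi(1)>r+1$. Thus $x$ is tame.

Now suppose there is a form. If $x$ fixes a nondegenerate hyperplane $Y$, then $\O=Y^S$ by Lemma \ref{non}. But $x$ fixes at most $\max(n,q+1)$ such hyperplanes, which is too few. Otherwise $V$ is an orthogonal sum of $k$ distinct irreducible blocks, and $t\le n$ in Lemma \ref{norm}. There are three possibilities.
\begin{itemize}
\item $S$ is orthogonal, or symplectic with $q$ odd. Then $n=2jk$ and $r$ divides $q^j+1$, with $k\le(r-1)/2j$. So $|C_G(x)|\le(q^j+1)^k<2q^{n/2}$.
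\item $S$ is unitary, $n=jk$ with $j\ge3$ odd, and $|C_G(x)|\le(q^j+1)^k/(q+1)$.
\item $S$ is unitary, $n=r=q+1$, and $|C_G(x)|=q^n+1$.
\end{itemize}
In each case Lemma \ref{norm} puts $|\O|$ below the minimal degree \cite[Table 4]{GMPS}. Two groups need care. For $\O_8^-(2)$ we have $t=4$, so $|\O|<102<119$. For $U_3(3)$, the first inequality in the lemma gives $|\O|<28$.

\emph{Case 2. $r=q-1$ and $x$ is diagonalizable over $\F_q$.}
Set aside $L_3(q)$, $U_3(q)$, $Sp_4(q)$, $U_4(q)$ and the element $(\w I_2,I_2)$ of $L_4(q)$. By triality, we may assume that $x$ is not $(\w I_4,\w^{-1}I_4)$ in $\O_8^+(q)$. Choose a singular point $e$ in an eigenspace that is as large as possible. Then $x$ is neither scalar nor short on $V'$. So Lemma \ref{par} applies to $Q_e\O(V')\la x\ra$, and the index there is at least $q^2>r+1$.

In the cases set aside, let $W$ be an eigenspace with eigenvalue $\w\ne1$. Then $[Q_W,x]=Q_W$, so $\O$ consists of t.s.\ subspaces by Lemmas \ref{res} and \ref{rad}. A fixed subspace is a sum of subspaces of eigenspaces. Counting the fixed points and lines gives $\fpr(x)\le3/q^2<1/q$.

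\emph{Case 3. The remaining elements.}
We apply Lemma \ref{par} to $K=Q_WM\la x\ra$, chosen as follows.
\begin{itemize}
\item[(a)] If $S$ is linear, let $W$ be a minimal invariant subspace and $M=SL(W)\times SL(V')$.
\item[(b)] If there is a form and $x$ is non-scalar on some maximal invariant t.s.\ subspace $W$, let $M=SL(W)$.
\item[(c)] Otherwise, let $W$ be a fixed singular point and $M=\O(V')$.
\end{itemize}
In each case $x$ acts nontrivially on every nontrivial factor of $M$, and is not short there. Also $[Q_W,M\la x\ra]=Q_W$. So $x$ is tame in $K$, unless $r=5$ and $M$ has a factor $L_4(2)$.

If such a factor acts naturally on $W$ or on $V/W$, replace it by a subgroup $SL_2(4)$ containing the action of $x$. The hypotheses still hold, except in $\O_8^+(2)$ and for $(\L^2)$ in $Sp_8(2)$. For these we use Lemma \ref{non}. In $\O_8^+(2)$ we may take $x=(\L,I_4)$ by triality, and it fixes $10$ of the $120$ hyperplanes. In $Sp_8(2)$, $x$ fixes just one form.

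It remains to check the index in Lemma \ref{par}. Let $i$ be the order of $q$ modulo $r$. The index is $q^d$, where $d$ counts the roots of $Q_W$ on which $x$ is nontrivial, and $i$ divides $d$. So the index exceeds $r+1$ unless $d=i$ and $r=q^i-1$.

Suppose these equalities hold. If $i=1$, we are in (a) with $\dim W=r$, and $d\ge r^2-r>1$. Otherwise $q=2$, $i\ge3$ is odd, and $W$ contains a block $\L$ of dimension $i$. In (a) we need only consider $\dim W=n/2$, where $d\ge i^2-i>i$. In (b), the block $\L$ gives $i(i-1)/2$ such roots, and there are more when $i=3$. So again $d>i$, a contradiction.

\subsection{Unipotent elements of odd order}

Here $r=q=p\ge3$. In each application of Lemma \ref{par} to a group with a form, the image of $x-1$ on $V'$ will have order at least $p^2$. So $x$ is not a transvection on $V'$ over $\F_p$, and the index exceeds $r+1$.

\emph{Case 1. Linear groups.}
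Unless $x=(J_3)$ or $(J_2^2)$, there is a fixed point $e$ such that $x-1$ has rank at least $2$ on $V/e$. We apply Lemma \ref{par} to $Q_e\,SL(V/e)$, and dually to a hyperplane.

The same works for $(J_3)$. Indeed, the affine action of $p^2{:}SL_2(p)$ has Levi complements as stabilizers, and these contain no conjugate of $x$. For $(J_2^2)$, let $W$ be one of the two blocks and $K=Q_W(M\times M)\la x\ra$, where $M=SL_2(p)'$. Then $K$ is irreducible on $Q_W$, and $x$ acts there as $(J_3,J_1)$.

\emph{Case 2. Symplectic groups with $n\ge6$.}
Choose a fixed point $e$ such that $x-1$ has rank at least $2$ on $V'$, and apply Lemma \ref{par} to $Q_e\O(V')$. For $Sp_6(3)$ we need the action on $V'$ to lie in class ${\tt 3D}$, which is $(J_2^2)$ with hyperbolic associated form. This can be arranged unless $x=(J_3^2)$, or $x=(J_2^2,J_1^2)$ with anisotropic associated form. The first element normalizes a group of order $13$ in $GL_3(3)$, and the second is a transvection of $SU_3(3)$. So Corollary \ref{up} applies.

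\emph{Case 3. $S=U_3(p)$.}
We may assume that $p\ge5$. By \cite[Tables 8.5, 8.6]{BHR}, $H$ is a Borel subgroup, or has type $GU_2(p)$ or $SO_3(p)$, or $p=5$ and $H=A_6.2$ or $A_7$. The first two give $\fpr(x)\le1/(p^2-p+1)$. The others contain no transvections, and at most $p^2-1$ elements of order $p$ (at most $504$ if $p=5$). A regular class has at least $p(p^2-1)(p^3+1)/3$ elements, so $\O$ is not bad.

\emph{Case 4. The other unitary and orthogonal groups.}
We regard $PSp_4(p)$ as $\O_5(p)$. We regard $U_4(p)$ as $P\O_6^-(p)$ when $x=(J_2^2)$ or $(J_4)$, and we replace $(J_2^4)$ in $P\O_8^+(p)$ by its triality image $(J_3,J_1^5)$.

Suppose $x$ has a block $J_1$, and let $Y$ be perpendicular to it. If $Y$ is orthogonal of dimension $4$ or $6$, choose it of minus type when this is possible. If $Y$ is $O_5(3)$, choose it so that $x$ acts as $(J_3,J_1^2)$ with $J_1^2$ hyperbolic; this is class ${\tt 3D}$. Then Lemma \ref{non} gives $\O=Y^S$.

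In the unitary case, $C_V(x)$ lies in $e^\perp$ for some singular point $e$. In the orthogonal case, it has codimension at least $2$, and at most $2/p$ of its vectors have a given nonzero norm. So, respectively,
\begin{equation}\label{uni}
\fpr(x)\le\frac{p^{n-2}-(-1)^n}{p^n-(-1)^n}\qquad\text{or}\qquad
\fpr(x)\le\frac{2p^{n-3}}{p^{n-1}-p^{(n-1)/2}}.
\end{equation}
Both bounds are at most $1/(p+1)$.

If $x$ has no block $J_1$, apply Lemma \ref{par} to $Q_e\O(V')$ for a fixed singular point $e$. The rank of $x-1$ drops by at most $2$ on passing to $V'$. So the action on $V'$ is nontrivial and tame, except possibly for $(J_3,J_2^2)$ in $\O_7(p)$. There we take $e$ in $J_2^2$, and obtain $(J_3,J_1^2)$ with $J_1^2$ hyperbolic.

\subsection{The remaining elements of order three}\label{three}

We now know that elements of prime order $s\ge5$ in $S$ are tame or short. In particular, those of order $5$ have ratio at most $1/5$. We use Corollary \ref{up} freely.

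\emph{Case 1. $x$ is a triality automorphism.}
For $q\le3$, see Proposition \ref{spor}. For $q=4,5$, $x$ is conjugate to $\tau$ or $\tau h$, where $\tau$ is a standard triality and $h$ has order $3$ in the long root subgroup $SL_2(q)$ of $C_S(\tau)$ \cite[Section 4.7]{GLS}. Both permute three commuting subgroups $SL_2(q)$ cyclically, so they act nontrivially on a $5$-group.

\emph{Case 2. $q=5$.}
If $x$ lies in a parabolic subgroup, it acts nontrivially on the unipotent radical. Otherwise $S=U_3(5)$, and $x$ acts nontrivially on a Singer subgroup of order $7$.

\emph{Case 3. $q=2$ and $S$ is not unitary.}
Write $x=(\L^k,I)$. It acts nontrivially on a subgroup of order $7$ whenever it acts as $(\L,I_1)$ on a Levi factor $SL_3(2)$. It acts as a transvection on a subgroup $U_3(3)<Sp_6(2)$ whenever it acts as $(\L^3)$ on a natural subgroup $SL_6(2)$ or $Sp_6(2)$. Here we include $Sp_6(2)<\O_8^\pm(2)$. These two observations cover every class except $(\L,I)$ in symplectic and orthogonal groups, $(\L^4)$ in $\O_8^+(2)$, and $(\L^5)$ in $\O_{10}^-(2)$. The first two are short, and the third is in Proposition \ref{spor}.

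\emph{Case 4. $S=U_n(2)$ with $n\ge5$.}
If $x$ is not diagonalizable, it acts irreducibly on a t.s.\ $3$-space. It then acts nontrivially on a subgroup of order $7$ in $SL_3(4)$.

If $x=(\w I_2,I_3)$, take $e$ in the $\w$-eigenspace. Then $[Q_e,x]=Q_e$, so $H$ is parabolic and $\fpr(x)=12/165$ or $27/297$.

Otherwise apply Lemma \ref{non}, with $Y^\perp$ in a largest eigenspace. For $n=5$, $x$ acts on $Y$ with eigenvalue multiplicities $2,1,1$, which is class ${\tt 3D}$. Each of the three eigenspaces of $x$ has dimension at most $n-2$. Together they contain less than a quarter of the nonsingular points, so $Y^S$ is not bad.

\subsection{Involutions}

Here $q\le3$. By Corollary \ref{up}(i), $x$ inverts no element of $S$ of prime order at least $5$. We first use this to reduce to four families.

\emph{Graph automorphisms of linear and unitary groups.}
These correspond to symmetric or alternating bilinear forms over $\F_q$. A non-alternating form has an orthogonal basis. So $x$ normalizes a natural subgroup $SL_3(q)$, $SU_3(3)$ or $SU_5(2)$, and inverts a Singer subgroup of order $7$, $13$ or $11$ in it.

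An alternating form gives a short element when $n=4$. For $L_n(q)$ with $n\ge6$, it has a summand which is the trace of a symplectic form on $\F_{q^3}^2$, and $x$ inverts the scalars of $\F_{q^3}$. For $U_n(q)$ with $n\ge6$, apply Lemma \ref{par} with $W$ a maximal t.s.\ subspace and $K=Q_W\,SL(W)\la x\ra$. Here $x$ induces a field automorphism on $SL(W)$, and transposition on the Hermitian matrices $Q_W$.

\emph{Other involutions with $q=2$.}
We use the classes of \cite{AS}. If $x$ acts as $(J_2^2)$ on a Levi factor $SL_4(2)$, or nontrivially on a Levi factor $SL_2(4)$, then it inverts an element of order $5$. The same holds for the types $b_l$ and $c_l$ with $l\ge2$, which have a summand $c_2$ in $\O_4^-(2)\cong A_5$. This leaves only transvections and the type $a_2$.

\emph{Other involutions with $q=3$.}
A lift of $x$ that acts on a $4$-space as $(-I_2,I_2)$, or with square $-1$, inverts an element of order $5$ in $SL_4(3)$. Every involution of $PGL_2(9)$ also inverts an element of order $5$. Thus:
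\begin{itemize}
\item In linear groups, only reflections remain.
\item In unitary groups, only reflections remain, since every other $x$ is non-scalar on some invariant t.s.\ $2$-space.
\item In orthogonal groups, $(-I_a,I_b)$ with $a,b\ge2$ acts nontrivially on a natural subgroup $\O_4^-(3)\cong L_2(9)$.
\item In symplectic groups, $(-I_a,I_b)$ with $a,b\ge4$ acts as $(-I_2,I_2)$ on a t.s.\ $4$-space.
\item The remaining similarities have square $-1$ or multiplier $-1$. They act as above on a t.s.\ $4$-space, unless $S=PSp_6(3)$ or $P\O_8^-(3)$. In the first case $x\in PGL_2(27)$ inverts an element of order $13$. In the second, $x$ centralizes a subgroup of order $5$ in a natural $\O_4^-(3)$, and so induces an involution of $PGL_2(9)$ on it.
\end{itemize}

Apart from short elements, the following four families are left.

\emph{Case 1. Transvections in $U_n(2)$.}
For $n=5$, apply Lemma \ref{par} to $Q_e\,3^{1+2}\la x\ra$, where $x$ acts as a transvection in $SU_3(2)$ on $V'$. This group is irreducible on $V'$ over $\F_2$, and $|[V',x]|=4$. For $n\ge6$, use Lemma \ref{non} and the first bound in \eqref{uni}.

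\emph{Case 2. Type $a_2$ in $Sp_{2m}(2)$ or $\O_{2m}^\pm(2)$.}
In $Sp_6(2)$, the element $x$ lies in $G_2(2)'\cong U_3(3)$ and is tame there. So $H=G_2(2)$ and $\fpr(x)=24/120$ \cite{At}. For $m\ge4$, Lemma \ref{non} applies, and $\fpr(x)=(2^{m-2}\pm1)/(2^m\pm1)<1/3$.

\emph{Case 3. Reflections in $U_n(3)$.}
We have seen that they are tame when $n=3$. For $n\ge4$, Lemma \ref{non} applies. Now $x$ fixes only its centre and the nonsingular points of its axis, and these form less than a third of all nonsingular points.

\emph{Case 4. $x=(-I_2,I_{n-2})$ in $PSp_n(3)$ with $n\ge6$.}
Take a point $e$ in $B=[V,x]$. Then $[Q_e,x]=Q_e$, so $\O$ consists of t.s.\ subspaces by Lemmas \ref{res} and \ref{rad}. A fixed subspace lies in $B^\perp$ or contains one of the four points of $B$. Hence
\[
\fpr(x)\le\frac19+\frac4{3^{n/2}+1}<\frac13.
\]

This proves Theorem \ref{rest}, and with it Theorem \ref{main}.\qed

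\begin{thebibliography}{99}
\bibitem{AS} M. Aschbacher and G.M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. 63 (1976), 1--91.
\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.
\bibitem{Bur} T.C. Burness, \emph{Fixed point ratios in actions of finite classical groups I--IV}, J. Algebra 309 and 314 (2007).
\bibitem{Sur} T.C. Burness, \emph{Simple groups, fixed point ratios and applications}, arXiv:1707.03564.
\bibitem{BG} T.C. Burness and R.M. Guralnick, \emph{Fixed point ratios for finite primitive groups and applications}, Adv. Math. 411 (2022), 108778; arXiv:2112.03967.
\bibitem{At} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
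\bibitem{GMPS} S. Guest, J. Morris, C.E. Praeger and P. Spiga, \emph{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. 367 (2015), 7665--7694.
\bibitem{GK} R.M. Guralnick and W.M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra 234 (2000), 743--792.
\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, \emph{Fixed point ratios in actions of finite exceptional groups of Lie type}, Pacific J. Math. 205 (2002), 393--464.
\bibitem{LRS} J.B. Lewis, V. Reiner and D. Stanton, \emph{Reflection factorizations of Singer cycles}, J. Algebraic Combin. 40 (2014), 663--691; arXiv:1308.1468.
\bibitem{LS} M.W. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. 63 (1991), 266--314.
\bibitem{McL} J. McLaughlin, \emph{Some groups generated by transvections}, Arch. Math. 18 (1967), 364--368; \emph{Some subgroups of $SL_n(\F_2)$}, Illinois J. Math. 13 (1969), 108--115.
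\bibitem{Pot} W.M. Potter, \emph{Nonsolvable groups with an automorphism inverting many elements}, Arch. Math. 50 (1988), 292--299.
\bibitem{Tim} F.G. Timmesfeld, \emph{Subgroups of Lie type groups containing a unipotent radical}, J. Algebra 323 (2010), 1408--1431.
\end{thebibliography}
\end{document}
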